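\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbf R}
\newcommand{\cl}{\mathcal L}
\newcommand{\cj}{\mathcal J}
\newcommand{\ca}{\mathcal A}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stable cavity solitons in two dimensions]{On the existence of stable Kerr cavity solitons in the two-dimensional Lugiato--Lefever model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35B35, 35B32}
\keywords{Lugiato--Lefever, cavity solitons, Townes soliton, stability, Hopf bifurcation}

\begin{abstract}
We study the Lugiato--Lefever model of a uniformly pumped Kerr cavity with two transverse dimensions. We construct a two parameter family of cavity solitons bifurcating from the unstable Townes soliton, and we determine which of them are stable. For every small damping $\al$, that is, for every large detuning, there is an interval of pump values on which the soliton is asymptotically stable in $H^2(\R^2)$, up to translations. The interval begins at the fold and has length of order $\al^7$. It ends at a Hopf bifurcation, which creates oscillating solitons. The Hopf frequency, in units of the damping, has a nonzero limit as $\al\to0$.
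\end{abstract}

\maketitle

\section{Introduction}

A cavity soliton is a bright spot of light on a uniform background in a driven optical resonator. The basic model is the equation of Lugiato and Lefever \cite{LL},
\begin{equation}\label{LL}
E_\tau=-(1+i\theta)E+i\Delta E+i|E|^2E+E_0,\qquad y\in\R^2,
\end{equation}
with detuning $\theta$ and constant pump $E_0$. For $\theta>0$, the substitution $E=-i\sqrt\theta\,u(\theta\tau,\sqrt\theta y)$ turns it into
\begin{equation}\label{eq}
iu_t+\Delta u-u+|u|^2u=-i\al u-h,\qquad x\in\R^2,
\end{equation}
where $\al=1/\theta$ and $h=\theta^{-3/2}E_0$. At $\al=h=0$ this is the mass critical NLS, whose solitons are unstable by collapse.

In 1996, Firth, Lord and Scroggie \cite{FL,FLS} found numerically that \eqref{LL} nevertheless has stable solitons, see also \cite{FH,FHL}. They occupy a thin region of parameters between a fold and a Hopf bifurcation, and the region shrinks as $\theta$ grows. Skryabin \cite{Sk} studied the Hopf instability formally in the NLS limit. Gomila, Jacobo, Mat\'ias and Colet \cite{GJMC} inferred from their computations that the two boundaries meet only at $\theta=\infty$, and that the Hopf frequency vanishes there. A similar stabilization occurs under parametric driving, see \cite{BAZ}.

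The rigorous stability theory of large solitons has been one dimensional. Hakkaev, Stanislavova and Stefanov \cite{HSS} constructed stable periodic waves by bifurcation from NLS. They used the fact that the linearization is a Hamiltonian operator shifted by $-\al$, so that an index count reduces stability to the motion of a few small eigenvalues. Nonlinear stability is treated in \cite{SS}. Bengel \cite{B} proved the corresponding results on the line, and Bengel and de Rijk treated multipulses \cite{BR1} and periodic pumping \cite{BR2}. In two dimensions there is a local bifurcation analysis near constant states on a disk \cite{MT}. We know of no proof that \eqref{LL} has a stable soliton on the plane, for any value of the parameters.

The purpose of this paper is to prove that it has one for every large $\theta$. We follow the scheme of \cite{HSS}, with a new difficulty. In the critical case the phase mode belongs to a Jordan block of length four. A pump of size $\al$ typically splits it into eigenvalues of size $\al^{1/4}$, one of which is unstable. Stability is possible only very near the fold, where all four eigenvalues are comparable with the damping. There it is decided by the sign of one constant $\Gamma$.

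\subsection{The limiting problem}
Let $Q$ be the Townes soliton, the unique positive radial $H^1$ solution of $-\Delta Q+Q-Q^3=0$ on $\R^2$, see \cite{K}. Put
$$
L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2,\qquad r=|x|.
$$
We write $\int f=\frac1{2\pi}\int_{\R^2}f\,dx$ and $\dpr fg=\int fg$. For radial $f,g\perp Q$, we write $[f,g]=\dpr{L_-^{-1}f}{g}$. Define
$$
M=\int Q^2,\quad I=\int Q=\int Q^3,\quad X=\int r^2Q^2,\quad \ka=\frac MI,\quad c=\frac1I\int r^2Q^3 .
$$
Let $z=L_+^{-1}[3Q^2]$, taken radial. The three functions
$$
F_1=Q-\ka Q^2,\qquad F_2=Q+\ka z-\tfrac\ka2Q^2,\qquad F_3=(r^2-c)Q^2
$$
are orthogonal to $Q$, see Section \ref{s:pre}. The constant in question is
\begin{equation}\label{Gamma}
\begin{split}
\Gamma={}&2(1-\ka^2)X+\big(1-\tfrac c2\big)M+\ka^2(1+c)\big(2M+3\dpr z{Q^2}\big)\\
&+3\ka\dpr z{r^2F_1}-\ka[F_1,F_3]-4[F_2,F_2].
\end{split}
\end{equation}

\begin{proposition}\label{p:sign}
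We have $0.004<\Gamma<0.06$. The number $\omega_0=\sqrt{2\Gamma/X}$ lies in $(0.06,0.24)$.
\end{proposition}

The terms of \eqref{Gamma} nearly cancel. Appendix \ref{a:sign} proves the proposition by reducing it to finitely many inequalities for explicit elementary functions. The approximate values are $\Gamma\approx0.031$, $\omega_0\approx0.17$ and $\ka\approx0.7744$.

\subsection{Main results}
We begin with existence.

\begin{theorem}\label{t:ex}
There are $\al_0,p_0>0$ such that for $0<\al<\al_0$ and $|p|<p_0$, equation \eqref{eq} has a smooth stationary solution $\vp_{\al,p}\in\mathbf C+H^2_{rad}(\R^2)$, with pump $h=h(\al,p)>0$. Both depend analytically on $(\al,p)$, and for a phase $\vartheta=\vartheta(\al,p)$,
$$
\vp_{\al,p}=e^{-i\vartheta}Q+O(\al+|p|),\qquad he^{i\vartheta}=p-i\ka\al\big(1+O(\al^2+|p|)\big).
$$
The function $p\mapsto h(\al,p)$ has exactly one critical point $p_F=O(\al^2)$. It is a nondegenerate minimum, with value $h_F=\ka\al+O(\al^3)$.
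\end{theorem}

Let $\ca$ be the linearization of \eqref{eq} at $\vp_{\al,p}$, acting on $L^2(\R^2)^2$. No symmetry is imposed on the perturbations. From now on $\al_0,p_0$ are taken small enough, and
$$
C_0=\frac{X}{16I}\,\omega_0^2(4+\omega_0^2).
$$

\begin{theorem}\label{t:st}
The spectrum of $\ca$ consists of the translational eigenvalues $0$ and $-2\al$, each double, four eigenvalues with radial eigenfunctions, and a subset of $\{\Re\la=-\al\}$. There is $p_H=p_F-C_0\al^4+O(\al^6)$ with the following properties.
\begin{enumerate}
\item If $p>p_F$, then $\ca$ has exactly one unstable eigenvalue, and it is real.
\item If $p<p_H$, then $\ca$ has exactly two unstable eigenvalues, a nonreal conjugate pair.
\item If $p_H<p<p_F$, then the four radial eigenvalues satisfy $-2\al<\Re\la<0$, and $\vp=\vp_{\al,p}$ is asymptotically stable up to translations. That is, there are $\epsilon,\sigma,C>0$ such that, whenever $\|u(0)-\vp\|_{H^2}<\epsilon$, the solution is global and, for some $y_\infty\in\R^2$,
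$$
\|u(t)-\vp(\cdot-y_\infty)\|_{H^2}\le Ce^{-\sigma t}\|u(0)-\vp\|_{H^2},\qquad t\ge0 .
$$
\end{enumerate}
Along this family, a stable soliton therefore occurs for each $h\in(h_F,h_H)$, where $h_H=h(\al,p_H)$ and
$$
h_H-h_F=\frac{C_0^2}{2\ka}\,\al^7\big(1+O(\al^2)\big).
$$
\end{theorem}

Our last result describes the other end of this interval.

\begin{theorem}\label{t:hopf}
At $p=p_H$, a pair of simple eigenvalues $\pm i\omega_H$ crosses the imaginary axis transversally, and $\omega_H=\omega_0\al+O(\al^3)$. A one parameter family of nonstationary, time periodic solutions of \eqref{eq} in $\mathbf C+H^2_{rad}$ bifurcates from $\vp_{\al,p_H}$. Their pumps tend to $h_H$ and their periods to $2\pi/\omega_H$.
\end{theorem}

{\bf Remarks:}
\begin{enumerate}
\item For \eqref{LL}, the interval of stability starts at $E_0=\ka\sqrt\theta\,(1+O(\theta^{-2}))$ and has length of order $\theta^{-11/2}$. So the two boundaries do not meet at any large finite $\theta$, as predicted in \cite{GJMC}.
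\item In the time unit of \eqref{LL}, the Hopf frequency tends to $\omega_0$. Contrary to the extrapolation in \cite{GJMC}, this limit is not zero, although it is small.
\item We do not estimate $\al_0$, and we do not decide the stability of the periodic solutions.
\end{enumerate}

\section{Preliminaries}\label{s:pre}

\subsection{Spectral properties}
Let $\La=1+r\partial_r$, which is skew-symmetric, and let $\Theta=Q\La Q$. Direct differentiation gives
\begin{equation}\label{comm}
\begin{gathered}
L_\pm[r^2f]=r^2L_\pm f-4\La f,\\
L_+\La f=(\La+2)L_+f-2f+6\Theta f,\qquad L_-\La f=(\La+2)L_-f-2f+2\Theta f .
\end{gathered}
\end{equation}
We recall that $L_-\ge0$, $\ker L_-=\mathrm{span}\{Q\}$ and $\ker L_+=\mathrm{span}\{\partial_1Q,\partial_2Q\}$, see \cite{K,CGNT}. In particular $L_+$ is invertible on radial functions. We have $L_+Q=-2Q^3$, and $e:=-\frac12\La Q$ satisfies
\begin{equation}\label{e}
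L_+e=Q,\qquad \dpr eQ=0,\qquad L_-[r^2Q]=8e,\qquad [e,e]=\frac X{16},\qquad \int e=\frac I2 .
\end{equation}
Hence $\dpr zQ=3\dpr{Q^2}e=-I/2$, so $F_2\perp Q$. The relations $F_1,F_3\perp Q$ follow from the definitions of $\ka$ and $c$. Note also that $Z:=1+z$ solves $L_+Z=1$.

Let $\cj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\cl_0=\mathrm{diag}(L_+,L_-)$. We use the following result of Weinstein \cite{W}, see also \cite{CGNT}.

\begin{proposition}\label{p:W}
Zero is an isolated eigenvalue of $\cj\cl_0$ of algebraic multiplicity eight. Its generalized eigenspace has dimension four in the radial sector and dimension two in each sector $\{x_jf(r)\}$, $j=1,2$. If $\Pi_0$ is its Riesz projection, then there is $k>0$ such that $\dpr{\cl_0w}w\ge k\|w\|_{H^1}^2$ for all real $w\in H^1\cap\ker\Pi_0$.
\end{proposition}

\section{The construction of the solitons}

It is convenient to fix the phase of the soliton and let the pump be complex. We solve
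\begin{equation}\label{prof}
\begin{aligned}
-\Delta U+U-(U^2+V^2)U+\al V&=p,\\
-\Delta V+V-(U^2+V^2)V-\al U&=q,
\end{aligned}
\qquad\qquad \dpr VQ=0,
\end{equation}
for $U,V\in\R+H^2_{rad}$ and $q\in\R$, with $(\al,p)$ as parameters. If $p+iq=he^{i\vartheta}$, then $\vp=e^{-i\vartheta}(U+iV)$ is a stationary solution of \eqref{eq}.

\begin{proof}[Proof of Theorem \ref{t:ex}]
Consider $L_\pm$ as maps from $\R+H^2_{rad}$ to $\R+L^2_{rad}$. Then $L_+$ is invertible. The kernel of $L_-$ is spanned by $Q$, and its range is $\{f:\dpr fQ=0\}$, because $\int Q^3=\int Q$. Since $\dpr1Q\ne0$, the derivative of \eqref{prof} with respect to $(U,V,q)$ at $(Q,0,0)$ is an isomorphism. The implicit function theorem gives a locally unique analytic solution, which is smooth by elliptic regularity.

The system is invariant under $(\al,V,q)\mapsto(-\al,-V,-q)$. So $U$, $V/\al$ and $q/\al$ are analytic in $(\al^2,p)$. Their values at the origin are $Q$, $V_0$ and $-\ka$, where
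\begin{equation}\label{V0}
L_-V_0=Q-\ka,\qquad V_0=v-\ka,\qquad L_-v=F_1,
\end{equation}
and $v$ decays exponentially. Finally, $h^2=p^2+q^2$ satisfies
\begin{equation}\label{h2}
\partial_p(h^2)=2p+O(\al^2),\qquad \partial_p^2(h^2)=2+O(\al^2).
\end{equation}
This gives the assertions about $p_F$ and $h_F$.
\end{proof}

We record the next term. If $p=b\al^2$ with $b$ bounded, then
\begin{equation}\label{U2}
U=Q+\al^2U_2+O(\al^4),\qquad L_+U_2=b+QV_0^2-V_0 .
\end{equation}

\section{Stability analysis for the solitons}

Substituting $u=\vp+e^{-i\vartheta}(w_1+iw_2)$ in \eqref{eq} and linearizing, we get $\ca=\cj\cl-\al$, where
$$
\cl=\begin{pmatrix}\cl_{1}&-G\\-G&\cl_{2}\end{pmatrix},\qquad
\begin{aligned}\cl_{1}&=-\Delta+1-3U^2-V^2,\\ \cl_{2}&=-\Delta+1-U^2-3V^2,\end{aligned}\qquad G=2UV .
$$
As in \cite{HSS}, we work with the eigenvalues $\mu=\la+\al$ of the Hamiltonian operator $\cj\cl$.

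\subsection{The spectrum away from the origin}
The operator $\cl-\cl_0$ is multiplication by a matrix of size $O(\al+|p|)$ in $L^\infty$. Thus the Riesz projection $\Pi$ of $\cj\cl$ for a small fixed disc around zero is close to $\Pi_0$ as an operator from $L^2$ to $H^2$. It has the same rank as $\Pi_0$ in each sector. The next lemma takes the place of the index count.

\begin{lemma}\label{l:rest}
The group $e^{t\cj\cl}$ is bounded on $H^2\cap\ker\Pi$, uniformly in $t\in\R$. The spectrum of $\cj\cl$ on $\ker\Pi$ is purely imaginary. The nonradial eigenvalues in the disc are $\pm\al$, each of multiplicity two.
\end{lemma}

\begin{proof}
If $\Pi w=0$, then $w$ differs from $(1-\Pi_0)w$ by $(\Pi_0-\Pi)w$, which is small relative to $w$. By Proposition \ref{p:W}, $\dpr{\cl w}w\ge\frac k2\|w\|_{H^1}^2$ on $\ker\Pi$. The group conserves this form, so $e^{t\cj\cl}(1-\Pi)$ is uniformly bounded on $H^1$. It commutes with $\cj\cl$, whose domain in $H^1$ is $H^3$. Hence it is uniformly bounded on $H^3$ and, by interpolation, on $H^2$. The statement on the spectrum follows.

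Differentiating \eqref{prof} in $x_j$ gives the eigenvalue $\mu=\al$ in the sector $\{x_jf(r)\}$. Since $(\cj\cl)^*=-\cj^{-1}(\cj\cl)\cj$, the number $-\al$ is an eigenvalue in the same sector. These exhaust its rank.
\end{proof}

\subsection{Tracking the four radial eigenvalues}

\begin{proposition}\label{p:quartic}
The four radial eigenvalues of $\ca$ near zero are, with multiplicity, the roots $\la$ of
\begin{equation}\label{quartic}
\zeta^2+A\zeta+B=0,\qquad \zeta=\la(\la+2\al).
\end{equation}
Here $A,B$ are real analytic functions of $(\al^2,p)$ that vanish at the origin, and
$$
\partial_pB=-\frac{16I}X+O(\al^2+|p|),\qquad B|_{p=p_F}=0,\qquad A|_{p=p_F}=2\omega_0^2\al^2+O(\al^4).
$$
\end{proposition}

\begin{proof}
On radial functions $\cl_1$ is invertible. Eliminating $w_1=-\cl_1^{-1}(\mu-G)w_2$ from $\cj\cl w=\mu w$, we obtain
$$
T(\mu)w_2=0,\qquad T(\mu)=\cl_2+(\mu+G)\cl_1^{-1}(\mu-G).
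$$
Let $\pi$ be the orthogonal projection onto $\{Q\}^\perp$. For small parameters, $\pi T\pi$ is close to $L_-$ and is invertible on $\{Q\}^\perp$. The transpose of $T(\mu)$ is $T(-\mu)$. A second elimination therefore leads to the scalar function
$$
D(\mu)=\dpr{T(\mu)Q}Q-\dpr{(\pi T(\mu)\pi)^{-1}\pi T(\mu)Q}{\pi T(-\mu)Q}.
$$
Both steps are Schur complements with respect to invertible analytic blocks. So the zeros of $D$ are the small radial eigenvalues, with their algebraic multiplicities.

By transposition $D$ is even in $\mu$. Since $T$ is unchanged under $(\mu,\al)\mapsto(-\mu,-\al)$, the function $D$ is analytic in $(\mu^2,\al^2,p)$. At $\al=p=0$, \eqref{e} gives $D=-\frac X{16}\mu^4+O(\mu^6)$. Note that $\zeta=\mu^2-\al^2$. By the Weierstrass preparation theorem,
\begin{equation}\label{weier}
D=-\frac X{16}\big(1+O(|\mu|^2+\al^2+|p|)\big)(\zeta^2+A\zeta+B),
\end{equation}
with $A,B$ as in the statement.

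To compute them, put $p=b\al^2$ and $\mu=\al\nu$, with $b,\nu$ bounded. By \eqref{V0} and \eqref{U2},
$$
T(\mu)Q=\al^2(\nu^2e+\nu t_1+t_0)+O(\al^4),
$$
where, with $Y=L_+^{-1}[2Q^2V_0]$,
\begin{equation}\label{t}
t_1=-\Theta V_0-Y,\qquad t_0=-2Q^2U_2-3QV_0^2-2QV_0Y .
\end{equation}
We have $e\perp Q$ and $\dpr{t_1}Q=\dpr{2Q^2V_0}e-\dpr YQ=0$. Moreover $\partial_b\dpr{t_0}Q=-2\dpr{Q^3}Z=I$. Hence $\dpr{t_0}Q=I(b-b_0)$ for some constant $b_0$, and the linear part of $D$ in $(\mu^2,\al^2,p)$ is $I(p-b_0\al^2)$. This gives the formula for $\partial_pB$. It also shows that $B$ vanishes on a single curve $p=b_0\al^2+O(\al^4)$.

Now take $b=b_0$. The only term of $\dpr{T(\mu)Q}Q$ that depends on $\mu$ is
$$
\mu^2\dpr{\cl_1^{-1}Q}Q=\al^4\nu^2\dpr{(6QU_2+V_0^2)e}e+O(\al^6).
$$
The second term of $D$ is
$$
-\al^4[\nu^2e+\nu t_1+t_0,\ \nu^2e-\nu t_1+t_0]+O(\al^6).
$$
Using \eqref{e}, we find
$$
D=-\frac{\al^4}{16}\big(X\nu^4+4S\nu^2+\mathrm{const}\big)+O(\al^6),
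$$
where
\begin{equation}\label{S}
S=\dpr{r^2Q}{t_0}-\dpr{(6QU_2+V_0^2)\La Q}{\La Q}-4[t_1,t_1].
\end{equation}
In Appendix \ref{a:id} we show that $S=\Gamma-X/2$. Comparing with \eqref{weier}, we obtain on the curve $B=0$
$$
A=\Big(\frac{4S}X+2\Big)\al^2+O(\al^4)=2\omega_0^2\al^2+O(\al^4).
$$

It remains to see that this curve is $p=p_F$. At $p_F$ we have $\partial_ph=0$. So
$$
w=\partial_p(U+iV)-i(\partial_p\vartheta)(U+iV)
$$
solves the homogeneous linearized equation. Its constant part solves the linearization of the algebraic equation at a small constant, and hence vanishes. Thus $w\in H^2_{rad}$. Also $\dpr{\Im w}Q=-(\partial_p\vartheta)\dpr UQ\ne0$, because
$$
h^2\partial_p\vartheta=p\,\partial_pq-q=\ka\al+O(\al^3).
$$
So $\la=0$ is a radial eigenvalue, which means that $B=0$.
\end{proof}

\subsection{Locating the interval of stability}
Put $\Psi=2\al^2A+\frac14A^2-B$. If the roots $\zeta$ of \eqref{quartic} are not real and $\la=\xi+i\omega$, then $A=-2\Re\zeta$ and $B=|\zeta|^2$. Substitution gives
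\begin{equation}\label{Psi}
\Psi=-4\xi(\xi+2\al)(\al^2+\omega^2).
\end{equation}
By Propositions \ref{p:sign} and \ref{p:quartic},
$$
\partial_p\Psi=\frac{16I}X+O(\al^2+|p|)>0,\qquad \Psi|_{p=p_F}=\omega_0^2(4+\omega_0^2)\al^4+O(\al^6)>0 .
$$
Therefore $\Psi$ has exactly one zero, $p_H=p_F-C_0\al^4+O(\al^6)$. The formula for $h_H-h_F$ follows from \eqref{h2}. Note that
\begin{equation}\label{AB}
A=2\omega_0^2\al^2+O(\al^4+|B|).
\end{equation}

If $p>p_F$, then $B<0$. One root $\zeta$ is positive and the other is negative. The first gives one positive and one negative $\la$, and the second gives two values with $\Re\la<0$.

If $p_H<p<p_F$, then $B>0$ and $\Psi>0$. Also $A>0$ by \eqref{AB}, since $B=O(\al^4)$. If the roots $\zeta$ are real, they are both negative, so $-2\al<\Re\la<0$. If they are not real, \eqref{Psi} gives the same conclusion.

If $p\le p_H$, then $B>0$ and $\Psi\le0$. We claim that $A^2<4B$. For $A>0$ this follows from $\Psi\le0$. For $A\le0$, \eqref{AB} gives $|A|\le CB$, which suffices since $B$ is small. So the roots $\zeta$ are not real, and the four eigenvalues are $\xi\pm i\omega$ and $-2\al-\xi\pm i\omega$, with $\xi>-\al$ and $\omega>0$. By \eqref{Psi}, $\xi>0$ for $p<p_H$, and $\xi=0$ for $p=p_H$.

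Together with Lemma \ref{l:rest}, this proves the spectral assertions of Theorem \ref{t:st}.

\subsection{Nonlinear stability and the Hopf bifurcation}

\begin{proof}[End of the proof of Theorem \ref{t:st}]
We use the standard modulation argument, cf.\ \cite[Chapter 5]{H}. Let $p_H<p<p_F$, and rotate so that $\vp=U+iV$. Let $P_0$ be the spectral projection of $\ca$ onto $\mathrm{span}\{\partial_1\vp,\partial_2\vp\}$. By Lemma \ref{l:rest} and the previous subsection,
$$
\|e^{t\ca}(1-P_0)\|_{H^2\to H^2}\le Ce^{-2\sigma t},\qquad t\ge0,
$$
for some $\sigma>0$. Since $H^2(\R^2)$ is an algebra, \eqref{eq} is locally well posed in $\vp+H^2$, and the solution continues as long as $\|u-\vp\|_{H^2}$ stays bounded.

While $u$ is close to $\vp$, we may write $u=\vp(\cdot-y(t))+w(t)$ with $P_0w=0$. Then
$$
w_t-\dot y\cdot\nabla\vp(\cdot-y)=\ca w+\mathcal R,\qquad \|\mathcal R\|_{H^2}\le C(|y|+\|w\|_{H^2})\|w\|_{H^2}.
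$$
Applying $P_0$ gives $|\dot y|\le C\|\mathcal R\|_{H^2}$. Applying $1-P_0$, Duhamel's formula and Gronwall's inequality give $\|w(t)\|_{H^2}\le Ce^{-\sigma t}\|w(0)\|_{H^2}$, as long as $|y|+\|w\|_{H^2}$ is small. Then $|\dot y|\le Ce^{-\sigma t}\|w(0)\|_{H^2}$ as well. So for small data the smallness persists for all time, and $y(t)$ converges at the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
At $p=p_H$ the radial eigenvalues are $\pm i\omega_H$ and $-2\al\pm i\omega_H$. They are distinct, and $\omega_H^2=A/2=\omega_0^2\al^2+O(\al^4)$. Since $\partial_p\Psi>0$, \eqref{Psi} gives $\partial_p\xi<0$.

On $H^2_{rad}$, the group $e^{t\ca}$ splits into a two dimensional center part and an exponentially decaying part, by Lemma \ref{l:rest}. The remaining terms of the equation for $w$ form a smooth map of $(w,p)$ into $H^2_{rad}$. Under these hypotheses the center manifold theorem \cite{VI} gives a two dimensional invariant manifold of any finite smoothness, depending on $p$. Hopf's theorem for the reduced planar system yields the periodic solutions.
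\end{proof}

\appendix

\section{Computation of the coefficient $S$}\label{a:id}

We prove that $S=\Gamma-X/2$. In this appendix we write $V$ for $V_0=v-\ka$. All integrands decay exponentially.

Since $2Q^2V=L_-V-L_+V$, we have
$$
Y=e-\ka Z-V=e-\ka z-v .
$$
We first find $b_0$. From \eqref{t}, \eqref{U2} and $L_+Q=-2Q^3$,
\begin{align*}
\dpr{t_0}Q&=bI-\dpr VQ-\dpr{L_+Y}{V+Y}=bI-\dpr{V+Y}Q+\ka\int Y\\
&=(b+\ka)I-\ka\int(\ka z+v).
\end{align*}
Integrating the equations for $z$ and $v$ gives $\int z=3M+3\dpr z{Q^2}$ and $\int v=I-\ka M+\dpr v{Q^2}$. Hence
\begin{equation}\label{b0}
(b_0+\ka)I=M+\ka^2\big(2M+3\dpr z{Q^2}\big)+\ka\dpr v{Q^2}.
\end{equation}

Next, let $H=\La^2Q-2\La Q-r^2Q$. By \eqref{comm},
$$
L_+H=2r^2Q^3+6Q(\La Q)^2,\qquad t_1=L_-\big[-\tfrac12\La v-\tfrac14r^2Q\big]+F_2 .
$$
The first identity shows that the terms of \eqref{S} containing $U_2$ add up to $-\dpr{L_+U_2}H$. The second gives
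$$
-4[t_1,t_1]=\dpr{2\La v+r^2Q}{t_1+F_2}-4[F_2,F_2].
$$
Therefore
\begin{align*}
S+4[F_2,F_2]={}&-\dpr{b_0+QV^2-V}H-\int\big(3r^2Q^2V^2+2r^2Q^2VY+V^2(\La Q)^2\big)\\
&+\dpr{2\La v+r^2Q}{-\Theta V+v+\tfrac12\La Q+2\ka z+Q-\tfrac\ka2Q^2}.
\end{align*}
We simplify this with the relations
\begin{gather*}
QH+(\La Q)^2=r\Theta_r-r^2Q^2,\qquad -2\dpr{\La v}{\Theta V}=\int V^2r\Theta_r-2\ka\int\Theta v,\\
\La(Q^2)=2\Theta-Q^2,\qquad \dpr{r^2Q}{\La Q}=-X,\qquad \int H=-(1+c)I .
\end{gather*}
The last one uses $\int\La f=-\int f$ and $\int r^2Q=\int r^2Q^3+4I$. All terms containing $\Theta$ or $\La^2Q$ cancel, and we are left with
\begin{align*}
S+4[F_2,F_2]={}&(b_0+\ka)(1+c)I-4\dpr v{\La Q}-\ka\dpr v{Q^2}+2\ka\int r^2Q^2VZ\\
&+\tfrac12X-\tfrac12cM+2\ka\dpr{r^2Q}z+4\ka\dpr{\La v}z .
\end{align*}
By the first identity in \eqref{comm},
$$
-4\dpr v{\La Q}=X-cM,\qquad 4\dpr{\La v}z=\dpr{r^2(F_1-2Q^2v)}z-3\int r^2Q^2v .
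$$
Inserting these and \eqref{b0}, we get
\begin{align*}
S+4[F_2,F_2]={}&\big(\tfrac32-2\ka^2\big)X+\big(1-\tfrac c2\big)M+\ka^2(1+c)\big(2M+3\dpr z{Q^2}\big)\\
&+3\ka\dpr z{r^2F_1}-\ka\dpr v{F_3}.
\end{align*}
Since $\dpr v{F_3}=[F_1,F_3]$, this is the claim.

\section{The sign of $\Gamma$}\label{a:sign}

We enclose $Q$ near an explicit function. This approach was used by Costin, Huang and Schlag \cite{CHS} for the three dimensional ground state. All functions here are radial. We write $|f|_2$ for the $L^2$ norm, $\|f\|$ for the $H^1$ norm and $\|f\|_*$ for its dual, all with respect to $r\,dr$. Integration by parts gives $rf(r)^2\le\|f\|^2$ and $\int_0^\infty f^2dr\le\|f\|^2$. Hence $|f^2|_2\le\|f\|^2$.

\subsection{Explicit approximations}
Put
$$
\beta=0.83775,\qquad s=\sqrt{1+\beta r^2},\qquad d=s-1,\qquad R=\sqrt{15/\beta}=4.23144\ldots,
$$
so that $0\le r\le R$ corresponds to $1\le s\le4$. Let $T_k$ be the Chebyshev polynomials in the variable $(2s-5)/3$. Define a polynomial $P(s)$ by $P(1)=2.2062009$, $P'(1)=-0.6798631$ and
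\begin{align*}
10^7P''={}&726303+2584524\,T_1-1705454\,T_2+306267\,T_3+41824\,T_4-31388\,T_5\\
&+6454\,T_6-265\,T_7-201\,T_8+60\,T_9-8\,T_{10}.
\end{align*}
Our approximation of $Q$ is
$$
W=\frac{P(s)}{s^2}\quad(r\le R),\qquad W=W(R)\,e^{R-r}\Big(\frac{R+2/9}{r+2/9}\Big)^{1/2}\quad(r\ge R).
$$
For $r<R$, the residual $\rho=-\Delta W+W-W^3$ equals $N/s^6$, where
$$
N=s^4P-P^3-\beta\big(s^2(s^2-1)P''-s(3s^2-5)P'+4(s^2-2)P\big).
$$

Define $\psi$ and $\chi$ for $r\le R$ by $\psi|_{s=1}=0.803875$, $\chi|_{s=1}=0.4$ and
\begin{align*}
\psi_s&=10^{-3}(3-d)(10.5+6.95d-3.44d^2+0.625d^3),\\
\chi_s&=0.56-10^{-5}(3-d)^3(508-312d+110d^2-32d^3).
\end{align*}
Extend them to $C^1$ functions that are affine in $r$ for $r\ge R$. There $\psi=0.86677\ldots$ is constant, and $\chi$ has slope $k_0=0.49628\ldots$. We approximate $z$ by
$$
z_*=0.401\,W-\psi W^2,
$$
and $L_-^{-1}F_1$ by $Q\chi$. With $\ka_0=0.7744$, $c_0=0.6011$ and $\ell=-W_r/W$, put
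\begin{align*}
B_1&=\psi(1+W^2+2\ell^2)-4\ell\psi_r+\Delta\psi-3-0.802\,W,\\
B_2&=1-\ka_0W+\Delta\chi-2\ell\chi_r,\\
g_*&=\ka_0W\big(3\ka_0(1+c_0)W+3r^2(1-\ka_0W)-10.4\chi\big).
\end{align*}

The next lemma contains all the numerical input. It involves only these explicit functions.

\begin{lemma}\label{l:num}
\begin{enumerate}
\item[(a)] We have $|N|\le10^{-6}+7\cdot10^{-5}(s-1)$ on $[1,4]$. The jump of $W_r$ at $R$ has modulus below $1.5\cdot10^{-7}$, and $W(R)<0.0242$. Everywhere,
$$
0<W\le\frac{\sqrt5}{1+r^2},\qquad 0.8\le\psi\le0.867,\qquad 0\le\chi_r\le\tfrac12,\qquad|\Delta\chi|\le1 .
$$
\item[(b)] On $r\le R$, we have $|W^2B_1|_2<1.5\cdot10^{-4}$ and $|WB_2|_2<8\cdot10^{-4}$.
\item[(c)] On the whole plane,
\begin{gather*}
|W|_2<1.37,\quad|W^2|_2<1.94,\quad|r^2W|_2<2.9,\quad|r^2W^2|_2<1.3,\quad|Wz_*|_2<2,\\
|(r^2-c_0)W^2|_2<1.1,\qquad|g_*|_2<3.1,\qquad|\ka_0(z_*+0.8W^2)-0.3W|_2<0.004 .
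\end{gather*}
Each of $r^2z_*$, $r^2Wz_*$, $\chi z_*$, $\chi W$, $\chi W^2$ and $r^2\chi W^2$ has $L^2$ norm below $1$.
\item[(d)] With $W$ in place of $Q$, the following integrals have the stated values, up to an error of at most $10^{-4}$.
$$
\begin{array}{lr|lr|lr}
M=\int Q^2&1.8623&J_1=\int Q^2z_*&-2.0468&K_1=\int\chi Q^2&1.0631\\[2pt]
I=\int Q^3&2.4048&J_2=\int r^2Qz_*&-0.2980&K_2=\int\chi Q^3&1.1895\\[2pt]
X=\int r^2Q^2&2.2114&J_3=\int r^2Q^2z_*&-0.6054&K_3=\int r^2\chi Q^3&0.9200\\[2pt]
cI=\int r^2Q^3&1.4455&J_4=\int\chi Qz_*&-0.5397&K_4=\int\chi_r^2Q^2&0.1419
\end{array}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
This is a finite calculation. Rounded to the nearest integer, the Chebyshev coefficients of $10^6N$ are
$$
-20,\,-30,\,-10,\,2,\,5,\,6,\,6,\,5,\,5,\,5,\,4,\,3,\,1,\,1,\,0,\,0,\ldots
$$
We have $N(1)\approx-3\cdot10^{-7}$, and the moduli of the Chebyshev coefficients of $(N-N(1))/(s-1)$ add up to about $4\cdot10^{-5}$. This gives the bound on $N$. Next, $W(R)=0.024196\ldots$, and the two values of $\ell$ at $R$ are $1.112270\ldots$ and $1.112267\ldots$. The other bounds in (a) are polynomial inequalities on $[1,4]$ and are immediate for $r\ge R$. The closest one is $\max(1+r^2)W\approx2.211$.

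For the integrals on $r\le R$, use
$$
r\,dr=\frac{s\,ds}\beta,\qquad f_rg_r=\beta\frac{s^2-1}{s^2}f_sg_s,\qquad \Delta f=\beta\frac{s^2-1}{s^2}f_{ss}+\beta\frac{s^2+1}{s^3}f_s .
$$
Every integrand in (b)--(d) becomes a Laurent polynomial in $s$ with rational coefficients. Its integral over $[1,4]$ is thus an explicit element of $\mathbf Q+\mathbf Q\log2$. The two norms in (b) are about $5\cdot10^{-5}$ and $4\cdot10^{-4}$. For comparison, some values are
$$
\begin{array}{c|cccccccc}
s&1&1.25&1.5&2&2.5&3&3.5&4\\\hline
W&2.2062&1.2968&0.8146&0.3605&0.1738&0.0878&0.0457&0.0242\\
10^3B_1&0.00&0.00&-0.05&0.09&-0.06&-2.6&-9.5&-21\\
10^3B_2&0.0&-0.2&0.3&0.4&-0.7&-1.0&0.7&1.9
\end{array}
$$
On $r\ge R$, every integrand is a sum of polynomials times $e^{-nr}(r+2/9)^{-n/2}$. The last factor lies between any two of its consecutive Taylor polynomials at $R$, which gives elementary upper and lower bounds.
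\end{proof}

The digits in Lemma \ref{l:num} were obtained in ordinary decimal arithmetic with guard digits, $N$ from its Chebyshev expansion and the integrals by quadrature. Machine interval arithmetic was not used. The closed forms described in the proof allow each inequality to be checked in exact arithmetic.

\subsection{Enclosure of $Q$ and $z$}

\begin{lemma}\label{l:encl}
Let $\delta=3\cdot10^{-5}$ and $\eta=Q-W$. Then
$$
\|\eta\|\le\delta,\qquad|r^2\eta|_2\le0.03,\qquad\sup r^2|\eta|\le0.01,\qquad\|z-z_*\|\le3.2\cdot10^{-3}.
$$
Moreover $[f,f]\le1.34\,|f|_2^2$ for $f\perp Q$.
\end{lemma}

\begin{proof}
\emph{The residual.} We have $\int_1^\infty s^{-11}ds=\frac1{10}$ and $\int_1^\infty(s-1)^2s^{-11}ds=\frac1{360}$. So Lemma \ref{l:num}(a) gives $|\rho|_2\le4.4\cdot10^{-6}$ on $r<R$. For $r>R$,
$$
\rho=-W(m+W^2),\qquad m=\frac{9r-52}{4r(9r+2)^2}.
$$
Here $W$ decreases, $m$ increases on $[R,8]$, and $0\le m<1.2\cdot10^{-4}$ for $r\ge52/9$. Comparing endpoint values on the partition $R,\,4.3,\,4.45,\,4.6,\,4.8,\,5.1,\,5.6,\,\infty$ gives $|m+W^2|\le1.5\cdot10^{-4}$. On $r\ge R$ we also have
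\begin{equation}\label{tail}
|W|_2\le W(R)\sqrt{\tfrac12(R+\tfrac29)}<0.0362,\qquad|W^2|_2\le\tfrac12W(R)^2\sqrt R<6.1\cdot10^{-4}.
\end{equation}
The jump of $W_r$ contributes at most $1.5\cdot10^{-7}\sqrt R$ to $\|\rho\|_*$. Altogether, $\|\rho\|_*\le7.4\cdot10^{-6}$.

\emph{The inverse.} Let $k_1\ge k_2\ge\dots\ge0$ be the eigenvalues of the compact self-adjoint operator $(1-\Delta)^{-1}W^2$ on $H^1_{rad}$. Testing with $W$ gives $k_1>0.99$. Put $y=(1+r^2)^{-1}$ and $f_0=y(y-\frac34)$. Then
$$
(1-\Delta)f_0=\big(20y^2+(1-2y)^2\big)f_0,
$$
and $f_0$ vanishes only at $r=1/\sqrt3$. If $f(1/\sqrt3)=0$, the ground state representation on each side of this point gives
$$
\|f\|^2\ge20\int y^2f^2\ge4\int W^2f^2 .
$$
Hence $k_2\le\frac14$. It follows that $L_W=-\Delta+1-3W^2$ satisfies $\|L_W^{-1}f\|\le4\|f\|_*$.

\emph{The ground state.} On the ball $\|\eta\|\le\delta$ we have $\|3W\eta^2+\eta^3\|_*\le7\delta^2$, and $4(7.4\cdot10^{-6}+7\delta^2)<\delta$. So $\eta\mapsto L_W^{-1}(-\rho+3W\eta^2+\eta^3)$ maps this ball into itself, and it is a contraction. Its fixed point gives a solution $\tilde Q=W+\eta$ of the ground state equation.

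Replacing $W$ by $\tilde Q$ moves each $k_j$ by at most $2\sqrt5\delta+\delta^2$, so now $k_2\le0.2502$. If $\tilde Q$ vanished at some radius, its inner and outer parts would span a plane on which $\int\tilde Q^2f^2=\|f\|^2$. This would force $k_2\ge1$. Hence $\tilde Q$ is positive, and $\tilde Q=Q$ by uniqueness. In particular $k_1=1$ for $Q$, and we obtain
\begin{equation}\label{inv}
|Qf|_2\le\|f\|,\qquad\|L_+^{-1}f\|\le4.01\|f\|_*,\qquad[f,f]\le1.34\|f\|_*^2\quad(f\perp Q).
\end{equation}

\emph{The weighted bounds.} For $r\ge R$ we have $rQ^2\le1$, so $e^{-r}$ is a supersolution for $L_-$ there. By the maximum principle, $Q\le0.0243\,e^{R-r}$. The same bound holds for $W$, and hence for $|\eta|$. Using this for $r\ge10$, and $\|\eta\|\le\delta$ for $r\le10$, we get both weighted bounds.

\emph{The function $z$.} Direct differentiation gives
$$
L_Wz_*-3W^2=W^2B_1+(0.401-2\psi W)\rho .
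$$
For $r>R$ we have $1\le\ell\le1.1123$, so $|B_1|\le0.42$. By \eqref{tail} and Lemma \ref{l:num}(b), the right side has dual norm at most $3.3\cdot10^{-4}$. Now
$$
L_+(z-z_*)=-(L_Wz_*-3W^2)+3(Q^2-W^2)(1+z_*).
$$
Here $|1+z_*|\le2.5$, and $\|(Q^2-W^2)f\|_*\le2.01\,\delta\sup|f|$ by \eqref{inv}. Therefore
$$
\|z-z_*\|\le4.01\,(3.3\cdot10^{-4}+15.1\,\delta)<3.2\cdot10^{-3}.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition \ref{p:sign}}
From now on, the integrals in Lemma \ref{l:num}(d) are taken with the true $Q$. Substitute $Q=W+\eta$ in them. By the Cauchy--Schwarz inequality and Lemma \ref{l:num}(c), the term linear in $\eta$ is at most $6\delta$ in each. The higher terms add less than $2\cdot10^{-5}$, by Lemma \ref{l:encl}, since $\int(1+r^2)\eta^2<10^{-6}$ and $\chi\le0.4+r/2$. So all twelve integrals lie within $3\cdot10^{-4}$ of the tabulated values. It follows that $|\ka-\ka_0|$ and $|c-c_0|$ are also below $3\cdot10^{-4}$.

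Put $E_1=F_1-L_-[Q\chi]$ and $E_2=F_2-1.3L_-[Q\chi]$. Both are orthogonal to $Q$, and $\dpr{L_-[Q\chi]}{Q\chi}=K_4$. Hence
$$
[F_1,F_3]=\dpr{Q\chi}{F_3}+[E_1,F_3],\qquad[F_2,F_2]=2.6\dpr{Q\chi}{F_2}-1.69K_4+[E_2,E_2].
$$
Inserting these in \eqref{Gamma}, we obtain the exact identity
\begin{equation}\label{split}
\Gamma=\Phi+\dpr{z-z_*}g-\ka[E_1,F_3]-4[E_2,E_2].
\end{equation}
Here $g$ is $g_*$ with $(W,\ka_0,c_0)$ replaced by $(Q,\ka,c)$, and
\begin{align*}
\Phi={}&2(1-\ka^2)X+\big(1-\tfrac c2\big)M+\ka^2(1+c)(2M+3J_1)+3\ka(J_2-\ka J_3)\\
&-10.4\big(K_1+\ka J_4-\tfrac\ka2K_2\big)+6.76K_4-\ka(K_3-cK_2).
\end{align*}
We estimate the four terms of \eqref{split} in turn.

At $\ka_0$, $c_0$ and the tabulated values, the seven summands of $\Phi$ are
$$
1.77047,\quad1.30259,\quad-2.31958,\quad0.39685,\quad-1.91965,\quad0.95924,\quad-0.15875 .
$$
Their sum lies in $(0.0311,0.0312)$. The partial derivatives of $\Phi$ with respect to $\ka$, $c$, $M$, $X$, $J_1,\dots,J_4$, $K_1,\dots,K_4$ have moduli close to
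$$
0.67,\ 1.46,\ 2.62,\ 0.80,\ 2.88,\ 2.32,\ 1.80,\ 8.05,\ 10.40,\ 4.49,\ 0.77,\ 6.76 .
$$
Their sum stays below $44$ when each variable moves by at most $3\cdot10^{-4}$. So $\Phi$ differs from its tabulated value by at most $0.0132$.

By Lemmas \ref{l:num} and \ref{l:encl}, $|g-g_*|_2<0.1$. The main contribution to this is $3\ka|r^2\eta|_2<0.07$. Hence
$$
|\dpr{z-z_*}g|\le3.2\cdot10^{-3}\cdot3.2<0.0103 .
$$

Next, $E_1=Q(1-\ka Q+\Delta\chi)+2Q_r\chi_r$. For $r>R$,
$$
B_2=1-2k_0-\ka_0W+\frac{2k_0}{r(9r+2)},
$$
so $|B_2|\le0.02$ there. By \eqref{tail} and Lemma \ref{l:num}(b), $|WB_2|_2<1.1\cdot10^{-3}$ on the whole plane. Also
$$
|E_1-WB_2|_2\le5\delta+1.94\,|\ka-\ka_0|<8\cdot10^{-4}.
$$
Thus $|E_1|_2<0.002$. Since $|F_3|_2<1.2$, Lemma \ref{l:encl} gives $\ka|[E_1,F_3]|<0.0025$.

Finally, $E_2=1.3E_1+\ka(z+0.8Q^2)-0.3Q$. By Lemmas \ref{l:num}(c) and \ref{l:encl},
$$
|E_2|_2\le0.0026+0.004+0.003<0.01,\qquad\text{so}\qquad4[E_2,E_2]<0.0006 .
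$$

The four errors add up to at most $0.0266$. Therefore $0.0045<\Gamma<0.0578$. Since $|X-2.2114|\le3\cdot10^{-4}$, the bounds on $\omega_0$ follow. \qed

\end{document}
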